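\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tw}{\widetilde{\omega}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[A short proof of the LPR inequality for Vilenkin systems]
{A short proof of the Littlewood--Paley--Rubio de Francia inequality for arbitrary Vilenkin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vilenkin systems, Rubio de Francia inequality, martingales, sharp maximal function}
\subjclass[2020]{42C10, 43A75}

\begin{abstract}
Tselishchev showed that Rubio de Francia's inequality for disjoint intervals holds for every Vilenkin system, with a constant depending only on the exponent. We give a short proof of this theorem. Its main estimate comes from one summation by parts and Bessel's inequality, and the trigonometric case is not assumed.
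\end{abstract}

\maketitle

\section{Introduction}

For an interval $I\subset\R$, let $P_I$ be the operator which restricts the Fourier transform of a function to $I$. By the Littlewood--Paley theorem, the square function $(\sum_s|P_{I_s}f|^2)^{1/2}$ of the dyadic partition of the line is comparable to $f$ in the $L^p$ norm, $1<p<\infty$. Rubio de Francia \cite{RdF} discovered that for $2\le p<\infty$ the upper bound for the square function survives when the $I_s$ are any disjoint intervals. The dual form of his inequality was extended to the exponent $1$ by Bourgain \cite{Bour} and to smaller exponents by Kislyakov and Parilov \cite{KP}; the subject is surveyed in \cite{Lacey}.

We are concerned with the same inequality for Vilenkin systems, that is, for the characters of the groups $\prod_{k\ge0}\Z_{p_k}$, where the integers $p_k\ge2$ are arbitrary. We realize these characters on $[0,1)$. Put $m_0=1$, $m_{k+1}=p_km_k$, and define the generalized Rademacher functions by
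$$
r_k(x)=\exp\big(2\pi i\lfloor m_{k+1}x\rfloor/p_k\big),\qquad k\ge0.
$$
The Vilenkin functions are the products
$$
w_n=\prod_k r_k^{n_k},\qquad\text{where}\quad n=\sum_k n_km_k\in\Z_+,\quad 0\le n_k<p_k.
$$
They form an orthonormal basis of $L^2=L^2([0,1))$. In what follows, for $A\subset\Z_+$ we write
$$
P_Af=\sum_{n\in A}\langle f,w_n\rangle w_n .
$$
The sign $\lesssim$ always stands for an inequality with a constant that depends only on the exponent $p$. Here is the result that we prove.

\begin{theorem}[Tselishchev \cite{Tsel}]\label{main}
Let $2\le p<\infty$. For any sequence $\{p_k\}$, any family $\{I_s\}$ of pairwise disjoint intervals in $\Z_+$ and any $f\in L^p$,
$$
\Big\|\Big(\sum_s|P_{I_s}f|^2\Big)^{1/2}\Big\|_{L^p}\lesssim\|f\|_{L^p}.
$$
\end{theorem}

The Walsh case $p_k\equiv2$ is due to Osipov \cite{OsWalsh}, the case of bounded $\{p_k\}$ to Tselishchev \cite{TselBdd}, and the case of one interval to Young \cite{Young}. Recently Chen and Hong used transference from the circle to obtain Banach space valued results for one interval \cite{CH1} and for group translates of one interval \cite{CH2}. For general intervals and unbounded $\{p_k\}$, the only earlier proof known to us is that of \cite{Tsel}.

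That proof cuts each interval into pieces of two kinds. Pieces of the first kind are estimated by duality and Young's version of the Calder\'on--Zygmund decomposition. The second kind requires a Whitney refinement, a weighted Littlewood--Paley inequality transferred to cyclic groups, extrapolation, a vector-valued bound for partial sums, and an adaptation of the kernel estimates of \cite{RdF}. We need none of these steps. All pieces are treated alike, and the estimate on one cyclic group is the elementary Lemma~\ref{key}. The only results that we quote are the martingale inequalities of Doob and Burkholder and the Marcinkiewicz interpolation theorem.

Let us indicate which ideas are borrowed. The decomposition in Subsection~2.2 is a form of the one in \cite{OsWalsh,TselBdd,Tsel}, and the modulation which turns its pieces into martingale differences goes back to Paley \cite{Paley}. Estimating the sharp maximal function of a modulated operator is Rubio de Francia's method, and the three cases in Subsection~3.1 appear in \cite{Tsel}. Osipov \cite{OsMC}, building on \cite{RdF,KP}, showed on the line that a BMO estimate holds if each multiplier is smoothed at one end of its interval and the other end is shifted to the origin; his proof uses a further lacunary decomposition and kernel estimates. Finally, measuring oscillation against a Poisson kernel is the idea of Garsia's norm on BMO (see \cite[Chapter~X]{Koosis}). Our observation is that if the smoothing is \emph{linear}, then this oscillation can be estimated directly, one interval at a time.

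\section{Preliminaries}

It suffices to prove Theorem~\ref{main} for nonempty intervals contained in $[0,m_N)$, where $N\ge1$ is arbitrary. Indeed, $(P_{I_s\cap[0,m_N)}f)_s$ tends to $(P_{I_s}f)_s$ in $L^2(\ell^2)$ as $N\to\infty$, so the general case follows from Fatou's lemma along a subsequence. We fix $N$ from now on. Our vector-valued functions have finitely many components, and $|\cdot|$ denotes the Euclidean norm.

\subsection{Conditional expectations and cells}

Let $\F_k$ be the $\sigma$-algebra whose atoms are the segments $[j/m_k,(j+1)/m_k)$, $0\le j<m_k$, and let $\E_k$ be the corresponding conditional expectation. An atom $\tw$ of $\F_k$ consists of $p_k$ atoms of $\F_{k+1}$, on which $r_k$ runs in order through the $p_k$-th roots of unity. In particular, $1,r_k,\dots,r_k^{p_k-1}$ are orthonormal in $L^2(\tw,dx/|\tw|)$.

We call the intervals $[jm_k,(j+1)m_k)\subset\Z_+$ \emph{$k$-cells}, and denote by $C_k(n)$ the $k$-cell containing $n$. The functions $w_l$, $l<m_k$, form a basis of the space of $\F_k$-measurable functions. Their products with $w_n$ are exactly the Vilenkin functions with indices in $C_k(n)$. Hence
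\begin{equation}\label{cell}
P_{C_k(n)}f=w_n\E_k(\overline{w}_nf).
\end{equation}

We shall use Burkholder's square function inequality for martingales with values in a Hilbert space \cite{Burk}: for $2\le p<\infty$ and any $\F_N$-measurable vector-valued function $F$,
\begin{equation}\label{burk}
\|F\|_{L^p}\lesssim\Big\|\Big(|\E_0F|^2+\sum_{k=0}^{N-1}|\E_{k+1}F-\E_kF|^2\Big)^{1/2}\Big\|_{L^p}.
\end{equation}
It requires no regularity of the filtration.

\subsection{Decomposition into blocks}

A \emph{block of level $k$}, $0\le k<N$, is a nonempty interval in $[0,m_N)$ which is a union of $k$-cells and lies in one $(k+1)$-cell. We regard the level as part of the data of a block. Single points are blocks of level $0$.

\begin{lemma}\label{blocks}
Every nonempty interval $I\subset[0,m_N)$ splits into at most two intervals $K$, each containing a point $n=n(K)$ such that, for $0\le k<N$, the set
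$$
J_{K,k}=K\cap\big(C_{k+1}(n)\setminus C_k(n)\big)
$$
is empty or is a block of level $k$.
\end{lemma}

\begin{proof}
Let $I=[a,b]$. If $a=b$, take $K=I$. Otherwise let $t$ be the largest index with $C_t(a)\ne C_t(b)$, and let $c$ be the least element of $C_t(b)$. Take $K=[a,c)$ with $n=a$, and $K=[c,b]$ with $n=b$. If $k>t$, then $K\subset C_k(n)$ and $J_{K,k}$ is empty. If $k\le t$, then $m_k$ divides $c$. So the set $K\setminus C_k(n)$, which stretches between $c$ and the cell $C_k(n)$, is a (possibly empty) interval made of $k$-cells. It remains to intersect it with $C_{k+1}(n)$.
\end{proof}

Split each $I_s$ in this way and put $F=(\overline{w}_{n(K)}P_Kf)_K$, where $K$ runs over all the resulting intervals. Then $\sum_s|P_{I_s}f|^2\le2|F|^2$. By \eqref{cell}, the components of $F$ satisfy
$$
\E_0F_K=\overline{w}_{n(K)}P_{\{n(K)\}}f,\qquad
\E_{k+1}F_K-\E_kF_K=\overline{w}_{n(K)}P_{J_{K,k}}f.
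$$
The points $\{n(K)\}$ and the nonempty sets $J_{K,k}$ are pairwise disjoint blocks. Thus \eqref{burk} reduces Theorem~\ref{main} to the inequality
\begin{equation}\label{forblocks}
\Big\|\Big(\sum_{J\in\J}|P_Jf|^2\Big)^{1/2}\Big\|_{L^p}\lesssim\|f\|_{L^p}
\end{equation}
for an arbitrary family $\J$ of pairwise disjoint blocks.

\subsection{The triangular multipliers}

Let $J=[a,a+Lm_k)$ be a block of level $k$, so that $1\le L\le p_k$ and $w_{a+jm_k}=w_ar_k^j$ for $0\le j<L$. We can list its $L$ cells from the left or from the right. Accordingly, let $(v,z)$ be one of the two pairs of functions
$$
(v_+,z_+)=(w_a,\,r_k),\qquad (v_-,z_-)=(w_ar_k^{L-1},\,\overline{r}_k).
$$
For either choice, \eqref{cell} gives
\begin{equation}\label{PJ}
P_Jf=v\sum_{j=0}^{L-1}\E_k(f\overline{v}z^{-j})\,z^j .
\end{equation}
We drop the factor $v$ and insert linearly decreasing coefficients:
\begin{equation}\label{TJ}
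T_Jf=\sum_{j=0}^{L-1}\Big(1-\frac jL\Big)\E_k(f\overline{v}z^{-j})\,z^j .
\end{equation}
This defines two operators $T_J^+$ and $T_J^-$. The operators $v_+T_J^+$ and $v_-T_J^-$ are Vilenkin--Fourier multipliers supported on $J$. On the cell $C_k(a+jm_k)$ their symbols equal $1-j/L$ and $(j+1)/L$ respectively. Hence their sum is $(1+1/L)P_J$, and
\begin{equation}\label{compare}
|P_Jf|\le|T_J^+f|+|T_J^-f|,\qquad \|T_J^\pm f\|_{L^2}\le\|P_Jf\|_{L^2}.
\end{equation}

Now fix one sign, the same for all blocks, omit it from the notation, and put
$$
Tf=(T_Jf)_{J\in\J}.
$$
By \eqref{compare} and Bessel's inequality, $\|Tf\|_{L^2}\le\|f\|_{L^2}$. Also by \eqref{compare}, the estimate \eqref{forblocks} will follow once we show that $\|Tf\|_{L^p}\lesssim\|f\|_{L^p}$.

\subsection{Maximal functions and the plan of the proof}

We pass from each $\F_k$ to $\F_{k+1}$ by repeated halving. Start with $[0,1)$. Whenever a segment consists of $q\ge2$ atoms of $\F_{k+1}$ lying in one atom of $\F_k$, cut it into two segments consisting of $\lfloor q/2\rfloor$ and $\lceil q/2\rceil$ of these atoms. Stop at the atoms of $\F_N$, and let $\D$ be the family of all segments that occur. Any two of them are nested or disjoint, and the parent of a segment is at most three times as long as the segment itself.

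Writing $F_\omega$ for the mean of $F$ over $\omega$, set
$$
MF(x)=\max_{x\in\omega\in\D}\frac1{|\omega|}\int_\omega|F|,\qquad
F^\#(x)=\max_{x\in\omega\in\D}\frac1{|\omega|}\int_\omega|F-F_\omega|.
$$
The successive partitions obtained by halving form a filtration, so Doob's inequality gives $\|MF\|_{L^p}\le\frac p{p-1}\|F\|_{L^p}$. In Sections~3 and~4 we prove that
\begin{gather}
\|(Tf)^\#\|_{L^\infty}\le33\,\|f\|_{L^\infty};\label{bmo}\\
\|F\|_{L^p}\lesssim\|F^\#\|_{L^p}+\|F\|_{L^1}\quad\text{for $\F_N$-measurable $F$}.\label{fs}
\end{gather}

These two estimates imply the theorem. Indeed, $(Tf)^\#\le2M(Tf)$, so the sublinear operator $f\mapsto(Tf)^\#$ has norm at most $4$ on $L^2$. By \eqref{bmo} and the Marcinkiewicz theorem, $\|(Tf)^\#\|_{L^p}\lesssim\|f\|_{L^p}$ for $2\le p<\infty$. The function $Tf$ is $\F_N$-measurable and $\|Tf\|_{L^1}\le\|Tf\|_{L^2}\le\|f\|_{L^p}$, so \eqref{fs} yields $\|Tf\|_{L^p}\lesssim\|f\|_{L^p}$.

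\section{The proof of \eqref{bmo}}

\subsection{Reduction to the blocks of one level}

Let $\|f\|_{L^\infty}\le1$ and $\omega\in\D$. For some $k<N$, the segment $\omega$ is a union of consecutive atoms of $\F_{k+1}$ inside an atom $\tw$ of $\F_k$. It is enough to find constants $c_J$ such that
\begin{equation}\label{osc}
\sum_{J\in\J}\int_\omega|T_Jf-c_J|^2\le1025\,|\omega|.
\end{equation}
Indeed, the left-hand side is smallest when $c_J=(T_Jf)_\omega$, and then \eqref{bmo} follows from the Cauchy--Schwarz inequality. Let $\J_l$ be the set of blocks of level $l$ in $\J$.

\subsubsection{Levels $l<k$} For $J\in\J_l$ the function $T_Jf$ is $\F_{l+1}$-measurable by \eqref{TJ}, hence constant on $\omega$. We take this constant as $c_J$, and these blocks contribute nothing to \eqref{osc}.

\subsubsection{Levels $l>k$} Here $\omega\in\F_l$, so $\one_\omega T_Jf=T_J(\one_\omega f)$ for $J\in\J_l$, again by \eqref{TJ}. We take $c_J=0$. All these blocks together contribute at most $\|T(\one_\omega f)\|_{L^2}^2\le|\omega|$.

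\subsubsection{Level $k$} It remains to choose $c_J$ for $J\in\J_k$ so that
\begin{equation}\label{onelevel}
\sum_{J\in\J_k}\int_\omega|T_Jf-c_J|^2\le1024\,|\omega|.
\end{equation}

\subsection{The estimate on one cyclic group}

Since the sign has been fixed, all blocks of level $k$ have the same function $z$ in \eqref{TJ}, namely $r_k$ or $\overline{r}_k$. Therefore the function $g$ in the next lemma does not depend on $J$.

\begin{lemma}\label{key}
Let $\zeta$ be a complex number with $|\zeta|<1$, and let $g=\one_{\tw}f/(z-\zeta)$. For every block $J$ of level $k$ there is a constant $c_J$ such that
$$
\int_{\tw}\frac{|T_Jf-c_J|^2}{|z-\zeta|^2}\le4\int_{\tw}|P_Jg|^2 .
$$
\end{lemma}

Let us first deduce \eqref{onelevel} from it. Put $\delta=|\omega|/|\tw|$, so that $1/p_k\le\delta\le1$. The values of $z$ on $\omega$ lie on an arc of the unit circle of length at most $2\pi\delta$. Let $z_0$ be one of them and take $\zeta=(1-\delta)z_0$. Then
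$$
|z-\zeta|\le2\pi\delta+\delta\le8\delta\quad\text{on }\omega.
$$
Since $z^{p_k}=1$, we have
$$
\frac1{z-\zeta}=\frac1{1-\zeta^{p_k}}\sum_{j=0}^{p_k-1}\zeta^{j}z^{p_k-1-j}.
$$
Here $|\zeta|^{p_k}\le(1-1/p_k)^{p_k}\le1/2$, and the powers of $z$ are orthogonal on $\tw$. Consequently,
$$
\|g\|_{L^2}^2\le\int_{\tw}\frac1{|z-\zeta|^2}\le4|\tw|\sum_{j\ge0}(1-\delta)^{2j}\le\frac{4|\tw|}{\delta}.
$$
The blocks are disjoint, so Lemma~\ref{key} and Bessel's inequality give
$$
\sum_{J\in\J_k}\int_\omega|T_Jf-c_J|^2
\le(8\delta)^2\cdot4\sum_{J\in\J_k}\|P_Jg\|_{L^2}^2
\le256\,\delta^2\|g\|_{L^2}^2\le1024\,|\omega|,
$$
which is \eqref{onelevel}.

\subsection{The proof of Lemma \ref{key} (summation by parts)}

All functions in this subsection are restricted to $\tw$, and $\|\cdot\|$ is the norm of $L^2(\tw,dx/|\tw|)$. With $v$ and $L$ as in \eqref{TJ}, consider the numbers
$$
\gamma_j=\frac1{|\tw|}\int_{\tw}g\overline{v}z^{-j},\qquad -1\le j<L.
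$$
Since $L\le p_k$, the functions $1,z,\dots,z^{L-1}$ are orthonormal. Thus \eqref{PJ} and \eqref{TJ} show that
\begin{equation}\label{parseval}
\|T_Jg\|\le\|P_Jg\|=\Big(\sum_{j=0}^{L-1}|\gamma_j|^2\Big)^{1/2}.
\end{equation}
From $f=(z-\zeta)g$ we get $\E_k(f\overline{v}z^{-j})=\gamma_{j-1}-\zeta\gamma_j$. Substitute this into \eqref{TJ} and shift the index in the terms with $\gamma_{j-1}$. As the coefficient $1-j/L$ vanishes at $j=L$, we obtain
\begin{align*}
T_Jf&=\gamma_{-1}+\sum_{j=0}^{L-1}\Big(1-\frac{j+1}L\Big)\gamma_jz^{j+1}-\zeta\,T_Jg\\
&=\gamma_{-1}+(z-\zeta)\,T_Jg-\frac1L\sum_{j=0}^{L-1}\gamma_jz^{j+1}.
\end{align*}
Choose $c_J=\gamma_{-1}-\frac1L\sum_{j=0}^{L-1}\gamma_j\zeta^{j+1}$. Then
$$
\frac{T_Jf-c_J}{z-\zeta}=T_Jg-\frac1L\sum_{j=0}^{L-1}\gamma_j\,\big(z^j+\zeta z^{j-1}+\dots+\zeta^j\big).
$$
By orthonormality, each function in parentheses has norm at most $\sqrt L$. Using the Cauchy--Schwarz inequality and \eqref{parseval}, we conclude that
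$$
\Big\|\frac{T_Jf-c_J}{z-\zeta}\Big\|\le\|T_Jg\|+\frac1{\sqrt L}\sum_{j=0}^{L-1}|\gamma_j|\le2\|P_Jg\|.
$$
This proves the lemma, and with it \eqref{bmo}.\qed

\section{The proof of \eqref{fs}}

The estimate \eqref{fs} is the Fefferman--Stein inequality \cite{FS} for the family $\D$. We include a standard proof, in the manner of \cite{Garsia}, to show that its constant does not depend on $\{p_k\}$ or $N$.

Put $h=3F^\#+\|F\|_{L^1}$. We claim that for every $\lambda>0$
\begin{equation}\label{level}
\int_0^1(|F|-\lambda)_+\le\int_{\{MF>\lambda\}}h .
\end{equation}
If $\lambda<\|F\|_{L^1}$, then $MF>\lambda$ everywhere and the claim is clear. Otherwise, $\{MF>\lambda\}$ is the disjoint union of the maximal segments $\omega\in\D$ on which the mean of $|F|$ exceeds $\lambda$, and none of them is $[0,1)$. The parent $\omega'$ of such a segment satisfies $|F_{\omega'}|\le\lambda$ and $|\omega'|\le3|\omega|$. Therefore
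$$
\int_\omega(|F|-\lambda)_+\le\int_{\omega'}|F-F_{\omega'}|\le|\omega'|\min_\omega F^\#\le3\int_\omega F^\#.
$$
The atoms of $\F_N$ belong to $\D$, so $|F|\le MF\le\lambda$ outside these segments. Summing over $\omega$ gives \eqref{level}.

Now multiply \eqref{level} by $p(p-1)\lambda^{p-2}$ and integrate over $\lambda>0$. By the inequalities of H\"older and Doob,
$$
\|F\|_{L^p}^p\le p\int_0^1h\,(MF)^{p-1}\lesssim\|h\|_{L^p}\|F\|_{L^p}^{p-1}.
$$
The norm $\|F\|_{L^p}$ is finite because $F$ takes finitely many values. This proves \eqref{fs} and completes the proof of Theorem~\ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{Bour} J. Bourgain, \emph{On square functions on the trigonometric system}, Bull. Soc. Math. Belg. S\'er. B, \textbf{37}:1, 20--26 (1985)

\bibitem{Burk} D. L. Burkholder, \emph{Sharp inequalities for martingales and stochastic integrals}, Ast\'erisque, \textbf{157--158}, 75--94 (1988)

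\bibitem{CH1} D. Chen, G. Hong, \emph{Vector-valued partial sums on unbounded Vilenkin systems}, preprint, arXiv:2609.22714 (2026)

\bibitem{CH2} D. Chen, G. Hong, \emph{Vector-valued Littlewood--Paley--Rubio de Francia inequalities on Vilenkin systems}, preprint, arXiv:2609.34689 (2026)

\bibitem{FS} C. Fefferman, E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math., \textbf{129}, 137--193 (1972)

\bibitem{Garsia} A. M. Garsia, \emph{Martingale inequalities: seminar notes on recent progress}, W. A. Benjamin, Reading, MA (1973)

\bibitem{KP} S. V. Kislyakov, D. V. Parilov, \emph{On the Littlewood--Paley theorem for arbitrary intervals}, Zap. Nauchn. Sem. POMI, \textbf{327}, 98--114 (2005)

\bibitem{Koosis} P. Koosis, \emph{Introduction to $H_p$ spaces}, second edition, Cambridge University Press, Cambridge (1998)

\bibitem{Lacey} M. T. Lacey, \emph{Issues related to Rubio de Francia's Littlewood--Paley inequality}, NYJM Monographs, \textbf{2} (2007)

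\bibitem{OsMC} N. N. Osipov, \emph{Littlewood--Paley--Rubio de Francia inequality in Morrey--Campanato spaces}, Sb. Math., \textbf{205}:7 (2014); arXiv:1211.0696

\bibitem{OsWalsh} N. N. Osipov, \emph{Littlewood--Paley--Rubio de Francia inequality for the Walsh system}, Algebra i Analiz, \textbf{28}:5, 236--246 (2016)

\bibitem{Paley} R. E. A. C. Paley, \emph{A remarkable series of orthogonal functions (I)}, Proc. London Math. Soc. (2), \textbf{34}, 241--264 (1932)

\bibitem{RdF} J. L. Rubio de Francia, \emph{A Littlewood--Paley inequality for arbitrary intervals}, Rev. Mat. Iberoamericana, \textbf{1}:2, 1--14 (1985)

\bibitem{TselBdd} A. S. Tselishchev, \emph{A Littlewood--Paley--Rubio de Francia inequality for bounded Vilenkin systems}, Sb. Math., \textbf{212}:10, 1491--1502 (2021)

\bibitem{Tsel} A. S. Tselishchev, \emph{Littlewood--Paley--Rubio de Francia inequality for unbounded Vilenkin systems}, J. Approx. Theory (2024); arXiv:2207.05035

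\bibitem{Young} W.-S. Young, \emph{Mean convergence of generalized Walsh--Fourier series}, Trans. Amer. Math. Soc., \textbf{218}, 311--320 (1976)

\end{thebibliography}
\end{document}
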